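\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{The Erd\H{o}s--Rado Sunflower Problem with Many Petals:\\ The Order of the Second Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For integers $k\ge1$ and $s\ge2$, let $\varphi(k,s)$ be the maximum size of a $k$-uniform family containing no sunflower with $s$ petals.
Erd\H{o}s and Rado proved that $(s-1)^k\le\varphi(k,s)\le k!(s-1)^k$.
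Kostochka, R\"odl and Talysheva showed that the lower bound is asymptotically correct when $k$ is fixed and $s\to\infty$, but the order of the error term was known only for $k\le2$.

We determine this order in every uniformity.
More precisely, we prove that for every fixed $k\ge2$,
\[
\varphi(k,s)=(s-1)^k+\Theta_k(s^{k-1}).
\]
The upper bound follows from a rounding theorem: a fractional matching that is spread on the scale of its total weight can be turned into a matching with only a bounded additive loss.
In particular, every regular $k$-uniform hypergraph of positive density has a matching that covers all but a bounded number of vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $[n]\coloneqq\{1,\ldots,n\}$.
A \emph{$k$-graph} is a finite family of $k$-element sets, called \emph{edges}.
A \emph{matching} is a family of pairwise disjoint edges, and $\nu(\F)$ denotes the maximum size of a matching in $\F$.
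A \emph{sunflower with $s$ petals} consists of $s$ distinct sets, any two of which have the same intersection.

The Erd\H{o}s--Rado problem is to estimate
\[
\varphi(k,s)\coloneqq\max\{|\F|:\F\text{ is a $k$-graph containing no sunflower with $s$ petals}\}.
\]
Erd\H{o}s and Rado \cite{ER} proved that
\begin{equation}\label{eq:ER}
(s-1)^k\le\varphi(k,s)\le k!\,(s-1)^k .
\end{equation}
The lower bound is given by the complete $k$-partite $k$-graph with parts of size $s-1$.
For fixed $s$, they conjectured that $\varphi(k,s)$ is at most exponential in $k$.
The breakthrough of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, refined by Rao \cite{Rao} and by Bell, Chueluecha and Warnke \cite{BCW}, gives $\varphi(k,s)\le(Cs\log k)^k$ for $k\ge2$.
Recently, Ge, Wang, Xu and Zhao \cite{GWXZ} proved the conjecture for families of bounded VC-dimension.
We refer to Kostochka \cite{Kos} for the earlier history.

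The present paper concerns the other classical regime, in which $k$ is fixed and $s$ is large.
Here the answer is known exactly for graphs.
Abbott, Hanson and Sauer \cite{AHS} showed that
\[
\varphi(2,s)=
\begin{cases}
s(s-1)&\text{if $s$ is odd},\\
s(s-1)-s/2&\text{if $s$ is even};
\end{cases}
\]
see also Chv\'atal and Hanson \cite{CH}.
Thus $\varphi(2,s)$ exceeds $(s-1)^2$ by a term of order $s$.
Abbott and Hanson \cite{AH} studied further cases, including $k=3$.
For general $k$, Kostochka, R\"odl and Talysheva \cite{KRT} proved that $\varphi(k,s)=(1+o(1))s^k$.
Using a theorem of Molloy and Reed \cite{MR}, they also bounded the relative error by a small negative power of $s$, with an exponent depending on $k$.

Their argument treats a sunflower-free family as a hypergraph with small codegrees, and finds a large matching in it by the R\"odl nibble \cite{FR,PS}.
Sharper forms of the nibble are due to Vu \cite{Vu}, to Kang, K\"uhn, Methuku and Osthus \cite{KKMO}, and to Gould and Kelly \cite{GK}.
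In this application, the ratio of degree to codegree is only of order $s$.
As far as we know, these results do not give a relative error below $s^{-1/2+o(1)}$, whereas the known constructions gain only a proportion of order $1/s$.

Our main result closes this gap.

\begin{theorem}\label{thm:main}
For every $k\ge2$, there exists a constant $C_k$ such that the following holds for all $s\ge2$.
Let $r=s-1$.
Then
\[
r^k+\Bigl\lfloor\frac k2\Bigr\rfloor\Bigl\lfloor\frac r2\Bigr\rfloor r^{k-2}
\le\varphi(k,s)\le r^k+C_kr^{k-1}.
\]
Moreover, $\varphi(k,s)\le(r+C_k)\,\varphi(k-1,s)$.
\end{theorem}

The lower bound is a standard product construction, and the new content is the upper bound.
The last assertion may be compared with the recursion $\varphi(k,s)\le kr\,\varphi(k-1,s)$ behind \eqref{eq:ER}.
We do not determine the coefficient of $r^{k-1}$.
Our constant $C_k$ grows rapidly with $k$, so the theorem says nothing new when $s$ is fixed and $k\to\infty$.

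The same method gives the following result on dense hypergraphs.

\begin{theorem}\label{thm:dense}
For every $k\ge2$ and $\delta>0$, there exists $C=C(k,\delta)$ such that every $k$-graph $\Hc$ on $n$ vertices with maximum degree $\Delta\ge\delta n^{k-1}$ satisfies
\[
\nu(\Hc)\ge\frac{|\Hc|}{\Delta}-C.
\]
In particular, if $\Hc$ is regular, then some matching covers all but at most $kC$ vertices.
\end{theorem}

Some loss is necessary, as a disjoint union of equal cliques whose order is not divisible by $k$ shows.

We next outline the proof.
As in \cite{KRT}, we use induction on $k$ to bound the degrees of a sunflower-free family $\F$.
Giving each edge the weight $1/\varphi(k-1,s)$ then produces a fractional matching.
We show that its total weight exceeds $\nu(\F)$ by at most a constant (see Theorem~\ref{thm:rounding}).

Only $O(s)$ vertices carry a large weight, and we call them heavy.
Apart from a very small set, they can be divided into boundedly many classes, so that two vertices of the same class can be exchanged in many ways.
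The type of an edge records how it meets these classes.
We round the total weight of each type down, and construct a matching that realizes the rounded weights.
Types of small weight are handled greedily.
The remaining types are handled by the nibble, after which the missing edges are added by exchanges.

The last step uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.
The exchanges are a form of the reachability of Lo and Markstr\"om \cite{LM}, and the use of types follows the lattice-based approach of Keevash and Mycroft \cite{KM} and Han \cite{Han}.
Our setting differs from theirs in two ways.
There is no minimum degree condition, and the number of vertices is not bounded in terms of $s$.

The formula for $\varphi(2,s)$ shows that the second coefficient can depend on a residue class of $s$.
We expect that this is the only obstruction to convergence.

\begin{conjecture}
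For every $k\ge2$, there exists an integer $q_k\ge1$ such that $\bigl(\varphi(k,s)-(s-1)^k\bigr)/s^{k-1}$ converges as $s\to\infty$ within each residue class modulo $q_k$.
\end{conjecture}

The rest of the paper is arranged as follows.
Section~\ref{sec:prelim} contains notation and auxiliary results.
In Section~\ref{sec:reduction}, we state the rounding theorem and deduce Theorems~\ref{thm:main} and~\ref{thm:dense} from it.
The rounding theorem is proved in Section~\ref{sec:rounding}.

\section{Preliminaries}\label{sec:prelim}

Let $\Hc$ be a $k$-graph, and let $x=(x_e)_{e\in\Hc}$ be nonnegative weights.
For a set $S$ of vertices and a subfamily $\G\subseteq\Hc$, write
\[
x(S)\coloneqq\sum_{e\supseteq S}x_e,\qquad
x[\G]\coloneqq\sum_{e\in\G}x_e,\qquad
\|x\|\coloneqq x[\Hc]=x(\emptyset).
\]
We abbreviate $x(\{v\})$ and $x(\{u,v\})$ to $x(v)$ and $x(uv)$, where $u\ne v$.
We call $x$ a \emph{fractional matching} if $x(v)\le1$ for every vertex $v$.
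For a matching $\M$, let $V(\M)$ be the union of its edges.

We use the bounded differences inequality.

\begin{lemma}[McDiarmid \cite{McD}]\label{lem:mcd}
Let $f$ be a function of finitely many independent random variables.
Suppose that changing the $i$-th variable changes $f$ by at most $c_i$.
Then for every $t>0$,
\[
\mathbb P(|f-\mathbb Ef|\ge t)\le2\exp\Bigl(-2t^2\Big/\sum_ic_i^2\Bigr).
\]
\end{lemma}

The next result is the fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{lemma}[Kahn \cite{Kahn}]\label{lem:kahn}
For every $k\ge2$ and $\xi>0$, there exists $\alpha>0$ such that the following holds.
If $x$ is a fractional matching in a $k$-graph $\Hc$ and $x(uv)\le\alpha$ for all $u\ne v$, then $\nu(\Hc)\ge(1-\xi)\|x\|$.
\end{lemma}

We need a version that controls several subfamilies at once.

\begin{lemma}\label{lem:nibble}
For every $k\ge2$ and $\xi>0$, there exists $\alpha>0$ such that the following holds.
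Let $x$ be a fractional matching in a $k$-graph $\Hc=\Hc_1\sqcup\cdots\sqcup\Hc_q$.
Suppose that $x(uv)\le\alpha$ for all $u\ne v$, and that $x[\Hc_i]\ge1/\alpha$ for all $i$.
Then some matching contains at least $x[\Hc_i]-\xi\|x\|-q$ edges of $\Hc_i$ for every $i$.
\end{lemma}

\begin{proof}
Take $\alpha$ from Lemma~\ref{lem:kahn} for uniformity $k+1$.
For each $i$, add a set $Z_i$ of $\lceil x[\Hc_i]\rceil$ new vertices.
Replace each $e\in\Hc_i$ by the edges $e\cup\{z\}$ with $z\in Z_i$, each of weight $x_e/|Z_i|$.
This gives a fractional matching of total weight $\|x\|$ in which every pair has weight at most $\alpha$.
Hence $\Hc$ has a matching of size at least $(1-\xi)\|x\|$ that contains at most $x[\Hc_j]+1$ edges of each $\Hc_j$.
Subtracting these upper bounds for all $j\ne i$ proves the lemma.
\end{proof}

When the total weight is small, the loss can be made bounded.
The idea of matching vertices of large degree last goes back at least to Bollob\'as, Daykin and Erd\H{o}s \cite{BDE}.

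\begin{lemma}\label{lem:small}
For all $k,q,K\ge1$, there exist $\eps_0=\eps_0(k,q,K)>0$ and $C_0=C_0(k,q)$ such that the following holds for every $N>0$.
Let $x$ be a fractional matching in a $k$-graph $\Hc=\Hc_1\sqcup\cdots\sqcup\Hc_q$ with $\|x\|\le\eps_0N$ and $x(uv)\le K/N$ for all $u\ne v$.
Then there is a matching $\M$ such that for every $i$,
\[
x[\Hc_i]-C_0\le|\M\cap\Hc_i|\le x[\Hc_i].
\]
\end{lemma}

\begin{proof}
Set $Q=q2^{qk}$, $\delta=1/(2kQ)$ and $\eps_0=\delta/(2kK)$.
The \emph{profile} $P(v)$ of a vertex $v$ is the set of all $i\in[q]$ such that the edges of $\Hc_i$ through $v$ have total weight at least $\delta$.
For $P\subseteq[q]$, let $V_P$ be the set of vertices with profile $P$.
Call $e\in\Hc_i$ \emph{rooted} if $i\in P(v)$ for some $v\in e$, and fix one such $v$ as its root.
Let $w_{i,P}$ be the weight of the rooted edges of $\Hc_i$ whose root lies in $V_P$.
Thus $w_{i,P}>0$ only if $i\in P$.

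Divide the unrooted edges into at most $Q$ groups, according to the index $i$ and the numbers $|e\cap V_P|$.
In each group, the edges through any one vertex have weight less than $\delta$.
We process the groups $\G$ in increasing order of weight, and choose $\lfloor x[\G]\rfloor$ edges from each, keeping all chosen edges disjoint.
While $\G$ is being processed, at most $kQx[\G]$ vertices have been used.
The edges of $\G$ meeting them have weight at most $\delta kQx[\G]=x[\G]/2$, so the next edge can always be chosen.

Let $a_{\G,P}$ be the common value of $|e\cap V_P|$ for $e\in\G$.
Since $x$ is a fractional matching,
\[
|V_P|\ge\sum_{v\in V_P}x(v)\ge\sum_{\G}a_{\G,P}\,x[\G]+\sum_{i}w_{i,P}.
\]
Hence, for all $i$ and $P$, we can reserve $\lfloor w_{i,P}\rfloor$ unused vertices of $V_P$ for $\Hc_i$, with no vertex reserved twice.

We extend the reserved vertices to edges one at a time.
Suppose that $v$ is reserved for $\Hc_i$.
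At most $k\|x\|\le k\eps_0N$ other vertices are used or reserved.
The edges through $v$ that contain one of them have weight at most $k\eps_0K<\delta$.
Since $i\in P(v)$, some edge of $\Hc_i$ through $v$ avoids them all, and we add it to the matching.
We have rounded down at most $Q+2^q$ numbers for each $i$, so we may take $C_0=Q+2^q$.
\end{proof}

The last lemma expresses the compactness of two-step neighborhoods, as observed by Lov\'asz and Szegedy \cite{LS}.
We include the short proof.

\begin{lemma}\label{lem:classes}
For every $0<\eta<1$, there exists an integer $m=m(\eta)$ with the following property.
Let $\Gamma$ be a graph with at most $N$ vertices and minimum degree at least $\eta N$.
Then its vertices can be divided into $m$ classes, some possibly empty, so that any two vertices of the same class, equal or not, are joined by at least $\eta^4N^3/2$ walks of length four.
\end{lemma}

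\begin{proof}
Let $A$ be the adjacency matrix, and let $a_u$ be the column of $A^2$ indexed by $u$.
The number of walks in question is $\langle a_u,a_v\rangle$.
The entries of $a_u$ sum to at least $\eta^2N^2$, so $\|a_u\|_2^2\ge\eta^4N^3$.

Set $\theta=\eta^2/4$, and let $E$ be the span of the eigenvectors of $A$ whose eigenvalues have absolute value at least $\theta N$.
Since $\operatorname{tr}A^2\le N^2$, we have $\dim E\le\theta^{-2}$.
The vector $a_u$ is the image under $A$ of a vector of norm at most $N^{1/2}$.
Hence its projection onto $E$ has norm at most $N^{3/2}$, and its projection onto $E^\perp$ has norm at most $\theta N^{3/2}$.

Divide the ball of radius $N^{3/2}$ in $E$ into $m(\eta)$ parts of diameter at most $\theta N^{3/2}$.
Classify each vertex $u$ by the part containing the projection of $a_u$.
If $u$ and $v$ lie in the same class, then $\|a_u-a_v\|_2\le3\theta N^{3/2}$, and therefore
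\[
\langle a_u,a_v\rangle=\tfrac12\bigl(\|a_u\|_2^2+\|a_v\|_2^2-\|a_u-a_v\|_2^2\bigr)
\ge\Bigl(1-\frac9{32}\Bigr)\eta^4N^3 .\qedhere
\]
\end{proof}

\section{Reduction to spread fractional matchings}\label{sec:reduction}

Call a fractional matching $x$ in a $k$-graph \emph{$(K,r)$-spread} if
\[
x(S)\le Kr^{1-|S|}\qquad\text{for every set $S$ with $0\le|S|\le k$.}
\]
The case $S=\emptyset$ says that $\|x\|\le Kr$.
The following theorem is proved in Section~\ref{sec:rounding}.

\begin{theorem}\label{thm:rounding}
For every $k\ge2$ and $K\ge1$, there exists $C=C(k,K)$ such that the following holds for every $r\ge1$.
If $x$ is a $(K,r)$-spread fractional matching in a $k$-graph $\Hc$, then $\nu(\Hc)\ge\|x\|-C$.
\end{theorem}

\subsection{The lower bound}

Let $r=s-1$.
We recall the known constructions \cite{AHS,AH}.

On the vertex set $\mathbb Z_{2r+1}$, join two vertices if their difference is one of $\pm1,\ldots,\pm\lfloor r/2\rfloor$.
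If $r$ is odd, add $r$ disjoint edges from the Hamilton cycle formed by the difference $r$.
The resulting graph has $r^2+\lfloor r/2\rfloor$ edges, and both its maximum degree and its matching number are at most $r$.
A sunflower in a graph is a star or a matching, so $\varphi(2,s)\ge r^2+\lfloor r/2\rfloor$.

Next, let $\F$ and $\G$ be uniform families on disjoint ground sets, neither containing a sunflower with $s$ petals.
Suppose that the sets $F_i\cup G_i$, with $i\in[s]$, $F_i\in\F$ and $G_i\in\G$, form a sunflower.
All the intersections $F_i\cap F_j$ with $i\ne j$ are equal.
By uniformity, the sets $F_i$ are all distinct or all equal, and the first alternative is excluded.
The same applies to the sets $G_i$, which is a contradiction.
Hence $\varphi(a+b,s)\ge\varphi(a,s)\varphi(b,s)$.
Since $\varphi(1,s)=r$, we obtain
\begin{equation}\label{eq:lower}
\varphi(k,s)\ge\bigl(r^2+\lfloor r/2\rfloor\bigr)^{\lfloor k/2\rfloor}r^{k-2\lfloor k/2\rfloor}
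\ge r^k+\lfloor k/2\rfloor\lfloor r/2\rfloor r^{k-2}.
\end{equation}

\subsection{Closing the reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:rounding}]
The lower bound is \eqref{eq:lower}.
Let $\F$ be a $k$-graph containing no sunflower with $s$ petals, and set $D=\varphi(k-1,s)$.
For every set $S$ with $|S|\le k$, the family $\{F\setminus S:S\subseteq F\in\F\}$ contains no such sunflower either.
Hence every vertex lies in at most $D$ edges.
By \eqref{eq:ER}, the set $S$ lies in at most $k!\,r^{k-|S|}$ edges, and $D\ge r^{k-1}$.

It follows that the constant weights $x_e=1/D$ form a $(k!,r)$-spread fractional matching.
A matching is a sunflower, so $\nu(\F)\le r$.
Theorem~\ref{thm:rounding} now gives $|\F|/D\le r+C(k,k!)$, that is,
\[
\varphi(k,s)\le\bigl(r+C(k,k!)\bigr)\varphi(k-1,s).
\]
By induction, $\varphi(k,s)\le r\prod_{j=2}^k\bigl(r+C(j,j!)\bigr)$.
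Since $r\ge1$, both upper bounds hold with $C_k=\prod_{j=2}^k\bigl(1+C(j,j!)\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense} from Theorem~\ref{thm:rounding}]
Give each edge the weight $1/\Delta$.
A set $S$ lies in at most $n^{k-|S|}$ edges, so this fractional matching is $(\max\{1,1/\delta\},n)$-spread.
Its total weight is $|\Hc|/\Delta$, which equals $n/k$ when $\Hc$ is regular.
\end{proof}

\section{Rounding spread fractional matchings}\label{sec:rounding}

We now prove Theorem~\ref{thm:rounding}.
Fix $k$ and $K$, and let $x$ be a $(K,r)$-spread fractional matching in $\Hc$.
Since $\|x\|\le Kr$, the conclusion is trivial for bounded $r$.
We therefore assume that $r$ is sufficiently large in terms of $k$ and $K$.

\subsection{Heavy vertices and their traces}

Set
\[
\lambda=2^{-k-1},\qquad L=kK/\lambda,\qquad N=Lr,\qquad K_1=KL^k.
\]
Call a vertex $v$ \emph{heavy} if $x(v)\ge\lambda$, and \emph{light} otherwise.
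Let $V$ be the set of heavy vertices.
Since $\sum_vx(v)=k\|x\|$, we have
\begin{equation}\label{eq:spread}
|V|\le N,\qquad \|x\|\le N,\qquad x(S)\le K_1N^{1-|S|}\quad\text{whenever }|S|\le k.
\end{equation}
The \emph{trace} of an edge $e$ is $e\cap V$.
For $S\subseteq V$, let $y(S)$ be the total weight of the edges with trace $S$.
Thus $y(S)\le x(S)$.

Set $c=\lambda/(2k)$ and $h=\lceil2K_1/c\rceil$.
Call $S\subseteq V$ \emph{thick} if $y(S)\ge cN^{1-|S|}$.
Define a graph $\Gamma$ on $V$ as follows.
Distinct vertices $u,v$ are adjacent if, for some $0\le t\le k-1$, there are at least $h^{-2}N^t$ sets $T\subseteq V\setminus\{u,v\}$ of size $t$ such that both $T\cup\{u\}$ and $T\cup\{v\}$ are thick.

\begin{claim}\label{cl:independent}
The graph $\Gamma$ has no independent set of size $kh$.
\end{claim}

\begin{proof}
Let $v\in V$.
The traces through $v$ that are not thick have total weight at most $\sum_{t=0}^{k-1}N^t\cdot cN^{-t}=\lambda/2$.
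Hence, for some $t=t(v)$, the thick sets of size $t+1$ through $v$ have total weight at least $c$.
By \eqref{eq:spread}, there are at least $(c/K_1)N^t\ge2N^t/h$ of them.
Deleting $v$ from these sets gives a family $\mathcal L_v$ of $t$-subsets of $V$.

Among any $kh$ vertices, some $h$ have the same value of $t$.
If these were pairwise nonadjacent, then the union of their families $\mathcal L_v$ would have size at least $2N^t-\binom h2h^{-2}N^t>N^t$.
This is impossible, since $|V|\le N$.
\end{proof}

\subsection{Constants and types}

For $0<\eta<1$, take $m=m(\eta)$ from Lemma~\ref{lem:classes}.
Let $\T$ be the set of vectors in $\mathbb Z_{\ge0}^m$ with coordinate sum at most $k$, and put $q=|\T|$.
For each pair $\eta,\mu\in(0,1)$, fix constants
\begin{equation}\label{eq:hierarchy}
0<\eps\ll\gamma\ll\pi\ll\sigma\ll\eta,\ \mu,\ 1/q .
\end{equation}
Here each of $\sigma,\pi,\gamma,\eps$ is sufficiently small in terms of $k$, $K$ and the quantities to its right.
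We write $\eps=\eps(\eta,\mu)$ when the dependence matters.

Given a partition $V=X\sqcup V_1\sqcup\cdots\sqcup V_m$, the \emph{type} of a set $S$ with $|S|\le k$ is the vector $(|S\cap V_1|,\ldots,|S\cap V_m|)\in\T$.
For $\tau\in\T$, let $w_\tau$ be the total weight of the edges of type $\tau$ that avoid $X$.

\begin{claim}\label{cl:partition}
There are $\eta$ and $\mu$, taken from a finite set depending only on $k$ and $K$, and a partition $V=X\sqcup V_1\sqcup\cdots\sqcup V_m$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $|X|\le\eps N$.
\item Any two vertices in the same class $V_i$ are joined by at least $\eta^4N^3/2$ walks of length four in $\Gamma$.
\item Every $\tau\in\T$ satisfies $w_\tau\ge\mu N$ or $w_\tau<\eps N$.
\end{enumerate}
\end{claim}

\begin{proof}
Given $\eta$, define a decreasing sequence by $\mu_0=1/2$ and $\mu_{i+1}=\eps(\eta,\mu_i)$ for $0\le i\le q$.
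Put $f(\eta)=\mu_{q+1}$, so that $f(\eta)<\eta$.
Now set $\eta_1=1/4$ and $\eta_{i+1}=f(\eta_i)/(4kh)$.
Let $X_i$ be the set of vertices of degree less than $2\eta_iN$ in $\Gamma$.

Suppose that $|X_i|>f(\eta_i)N$ for every $i\in[kh]$.
Choose vertices $u_i\in X_i$ in decreasing order of $i$.
When $u_i$ is to be chosen, the previous vertices and their neighbors number at most $kh(2\eta_{i+1}N+1)\le f(\eta_i)N$.
We may therefore take $u_i$ outside this set.
The result is an independent set of size $kh$, contrary to Claim~\ref{cl:independent}.

Hence $|X_i|\le f(\eta_i)N$ for some $i\in[kh]$.
Take $\eta=\eta_i$ and $X=X_i$.
The graph $\Gamma-X$ has minimum degree at least $\eta N$, so Lemma~\ref{lem:classes} gives classes satisfying (ii).
There are only $q$ types, so one of the $q+1$ intervals $[\mu_{j+1}N,\mu_jN)$ contains none of the numbers $w_\tau$.
Take $\mu=\mu_j$.
Then $\eps=\mu_{j+1}\ge f(\eta)$, and (i) and (iii) follow.
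\end{proof}

Fix these constants and this partition.
Since only finitely many pairs $(\eta,\mu)$ can occur, we may assume that $1/N\ll\eps$.

Call $\tau$ \emph{common} if $w_\tau\ge\mu N$, and let $\T_0$ be the set of common types.
Let $\Hc^0$ consist of the edges that avoid $X$ and have a common type, and let $\Hc^1=\Hc\setminus\Hc^0$.
Membership in $\Hc^0$ depends only on the trace.
By Claim~\ref{cl:partition},
\begin{equation}\label{eq:H1}
x[\Hc^1]\le(q+1)\eps N.
\end{equation}
Let $w'_\tau$ be the total weight of the edges of type $\tau$ in $\Hc^1$.
Summing $x(v)\le1$ over $v\in V_i$ gives
\begin{equation}\label{eq:capacity}
|V_i|\ge\sum_{\tau\in\T}w'_\tau\tau_i+\sum_{\tau\in\T_0}w_\tau\tau_i\qquad\text{for every }i\in[m].
\end{equation}

By \eqref{eq:spread} and \eqref{eq:H1}, Lemma~\ref{lem:small} applies to $\Hc^1$, divided according to type.
It gives a matching $\M_1\subseteq\Hc^1$ with at most $w'_\tau$ edges of each type $\tau$, such that
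\begin{equation}\label{eq:M1}
x[\Hc^1]-qC_0\le|\M_1|\le(q+1)\eps N,
\end{equation}
where $C_0=C_0(k,q)$.
If $\T_0=\emptyset$, this proves the theorem.
We may therefore assume that $w\coloneqq x[\Hc^0]$ satisfies $\mu N\le w\le N$.

\subsection{Closing the argument}

Call a set $S\subseteq V$ \emph{usable} if $y(S)\ge\sigma N^{1-|S|}$.
Every thick set is usable.
A \emph{request} is a set $U\subseteq V\setminus X$ of common type.
We allow $U=\emptyset$ when the zero vector is common.

A \emph{block} is a sequence $(e_1,\ldots,e_{4k})$ of edges of $\Hc^0$.
It \emph{serves} a request $U$ of size $j$ if
\[
U\cup\bigl((e_1\cup\cdots\cup e_{4j})\cap V\bigr)
\]
is the union of $4j+1$ pairwise disjoint usable sets.
A \emph{random edge} is an edge $e\in\Hc^0$ chosen with probability $x_e/w$.
A \emph{random block} consists of $4k$ independent random edges.

Two further claims complete the proof.
The first supplies the absorbers.
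The second places enough of them inside a matching that has nearly the right number of edges of each common type.

\begin{claim}\label{cl:absorber}
For every request $U$, a random block serves $U$ with probability at least $\pi$.
\end{claim}

\begin{claim}\label{cl:almost}
There exist a matching $\M_2\subseteq\Hc^0$ that avoids $V(\M_1)$, a set $\B$ of blocks, and a set $Y$ of light vertices with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The edges of the blocks in $\B$ are distinct members of $\M_2$, and every request is served by at least $\gamma^{4/3}N$ blocks in $\B$.
\item For every $\tau\in\T_0$, the number $n_\tau$ of edges of type $\tau$ in $\M_2$ satisfies $0\le\lfloor w_\tau\rfloor-n_\tau\le\gamma^{4/3}N/q$.
\item We have $|Y\cap V(\M_2)|\le4k^2\gamma N$.
\item For every usable set $S$, the edges $e$ with $e\cap V=S$ and $e\setminus V\subseteq Y$ have total weight at least $\lambda\sigma N^{1-|S|}$.
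\end{enumerate}
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:rounding} from Claim~\ref{cl:almost}]
For $\tau\in\T_0$, let $d_\tau=\lfloor w_\tau\rfloor-n_\tau$.
Put $d=\sum_\tau d_\tau\le\gamma^{4/3}N$.
By \eqref{eq:capacity}, the matching $\M_1\cup\M_2$ leaves at least $\sum_\tau d_\tau\tau_i$ vertices of $V_i$ uncovered.
Hence we can choose pairwise disjoint requests $U_1,\ldots,U_d$ consisting of uncovered vertices, exactly $d_\tau$ of which have type $\tau$.
The empty request may occur several times.

By (i), we can assign to these requests distinct blocks in $\B$ that serve them.
For each request $U$, remove the first $4|U|$ edges of its block from the matching, and replace them by the corresponding $4|U|+1$ usable sets.
This produces at most $(4k+1)d$ usable sets.
They are disjoint from each other and from all remaining edges.

We extend the usable sets to edges, one at a time, using vertices of $Y$.
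By (iii) and \eqref{eq:M1}, the number of vertices of $Y$ that are unavailable at any step is at most
\[
k|\M_1|+4k^2\gamma N+k(4k+1)d\le5k^2\gamma N.
\]
Let $S$ be the next usable set.
By \eqref{eq:spread}, the edges with trace $S$ that contain an unavailable vertex of $Y$ have total weight at most
\[
5k^2\gamma N\cdot K_1N^{-|S|}<\lambda\sigma N^{1-|S|}.
\]
Thus (iv) provides an edge that extends $S$ and contains no unavailable vertex.

Each request has increased the size of the matching by one.
Consequently, by \eqref{eq:M1},
\[
\nu(\Hc)\ge|\M_1|+\sum_{\tau\in\T_0}\lfloor w_\tau\rfloor
\ge x[\Hc^1]-qC_0+x[\Hc^0]-q=\|x\|-q(C_0+1).
\]
The number $q$ is bounded in terms of $k$ and $K$, so the theorem follows.
\end{proof}

\subsection{Proof of Claim~\ref{cl:absorber}: Finding absorbers}

Let $U=\{u_1,\ldots,u_j\}$ have type $\tau\in\T_0$.
The subsets $S\subseteq V\setminus X$ of type $\tau$ have size $j$, and their weights $y(S)$ sum to $w_\tau\ge\mu N$.
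Those that are not usable contribute at most $\sigma N\le\mu N/2$.
By \eqref{eq:spread}, at least $\mu N^j/(2K_1)$ of them are usable.
If $j=0$, then the empty set is usable and every block serves $U$.
We therefore assume that $j\ge1$.

Make the following choices.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Choose a usable set $S=\{v_1,\ldots,v_j\}\subseteq V\setminus X$ of type $\tau$, labelled so that $v_i$ and $u_i$ lie in the same class.
\item For each $i\in[j]$, choose a walk $z_{i,0}z_{i,1}z_{i,2}z_{i,3}z_{i,4}$ in $\Gamma$ from $z_{i,0}=u_i$ to $z_{i,4}=v_i$.
\item For each $i\in[j]$ and $l\in[4]$, choose a set $T_{i,l}$ avoiding $z_{i,l-1}$ and $z_{i,l}$ such that both
\[
A_{i,l}\coloneqq T_{i,l}\cup\{z_{i,l}\}\qquad\text{and}\qquad
A'_{i,l}\coloneqq T_{i,l}\cup\{z_{i,l-1}\}
\]
are thick.
\end{enumerate}
By Claim~\ref{cl:partition}(ii), there are at least $\frac{\mu}{2K_1}(\eta^4/2)^jN^{4j}$ choices in the first two steps.
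For each edge of $\Gamma$, fix a value of $t$ that witnesses its adjacency.
For at least a $k^{-4j}$ proportion of these choices, the values $t_{i,l}$ along the walks form one and the same array.
For each such choice, the third step can be carried out with $|T_{i,l}|=t_{i,l}$ in at least $\prod_{i,l}h^{-2}N^{t_{i,l}}$ ways.

Put $p=\sum_{i,l}(t_{i,l}+1)$.
A sequence $(A_{i,l})$ arises from at most $k^{4j}$ choices, since it determines all choices once the vertices $z_{i,l}\in A_{i,l}$ are marked.
Hence we obtain at least $\pi_1N^p$ distinct sequences $(A_{i,l})$, where $\pi_1>0$ depends only on $k,K,\eta$ and $\mu$.

We discard two kinds of sequences.
First, only $O_k(N^{p-1})$ sequences have two intersecting members or a member meeting $U$.
Second, by \eqref{eq:H1}, at most $(q+1)\eps N^a/c$ thick sets of size $a$ are traces of edges in $\Hc^1$.
Thus at most $4k(q+1)\eps N^p/c$ sequences contain such a set.
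By \eqref{eq:hierarchy}, at least $\pi_1N^p/2$ sequences remain.

For each remaining sequence, the $4j$ sets $A'_{i,l}$ together with $S$ are pairwise disjoint and usable, and their union is $U\cup\bigcup_{i,l}A_{i,l}$.
Hence a block serves $U$ whenever the traces of its first $4j$ edges form this sequence, listed in lexicographic order of $(i,l)$.
A random edge has trace $A_{i,l}$ with probability $y(A_{i,l})/w\ge cN^{-|A_{i,l}|}$.
Different sequences give disjoint events, so a random block serves $U$ with probability at least
\[
\frac{\pi_1N^p}{2}\cdot c^{4j}N^{-p}\ge\pi .\tag*{$\square$}
\]

\subsection{Proof of Claim~\ref{cl:almost}: Building the approximate matching}

Choose $n_0=\lfloor\gamma N\rfloor$ independent random blocks.
They contain $R=4kn_0$ random edges, whose union we denote by $Z$.
Set $\rho=R/w$, so that $\rho\le4k\gamma/\mu$.
Independently, put each light vertex into $Y$ with probability $1/2$.
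Below, ``with high probability'' refers to $N\to\infty$, with the constants in \eqref{eq:hierarchy} fixed.

\medskip\noindent\textbf{Step 1. The blocks.}
There are at most $(N+1)^k$ requests.
By Claim~\ref{cl:absorber} and Lemma~\ref{lem:mcd}, with high probability the following two statements hold.
Every request is served by at least $\pi n_0/2$ of the blocks.
For every $\tau\in\T_0$, at least $\rho w_\tau-\eps N$ of the $R$ edges have type $\tau$.

Call a block \emph{spoiled} if one of its edges meets $V(\M_1)$ or another of the $R$ edges.
A random edge contains a given vertex with probability at most $1/w$.
Hence the expected number of spoiled blocks is at most
\[
\frac{Rk(R+|\M_1|)}{w}\le\frac14\gamma^{3/2}N.
\]
With probability at least $3/4$, at most $\gamma^{3/2}N$ blocks are spoiled.
Let $\B$ be the set of unspoiled blocks.
Their edges form a matching $\M_0$ that avoids $V(\M_1)$.
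When all these events hold, every request is served by at least $\pi n_0/2-\gamma^{3/2}N\ge\gamma^{4/3}N$ blocks in $\B$.

\medskip\noindent\textbf{Step 2. The reserve of light vertices.}
Fix a usable set $S$.
The weight considered in (iv) has expectation at least $2^{-k}y(S)=2\lambda y(S)$.
If $|S|=k$, this weight equals $y(S)$ and there is nothing to prove.
Otherwise, for a light vertex $u$, let $c_u$ be the weight of the edges with trace $S$ that contain $u$.
Then $c_u\le K_1N^{-|S|}$ and $\sum_uc_u\le ky(S)$.
By Lemma~\ref{lem:mcd}, the weight in (iv) is less than $\lambda y(S)$ with probability at most
\[
2\exp\left(-\frac{2\lambda^2y(S)}{kK_1N^{-|S|}}\right)
\le2\exp\left(-\frac{2\lambda^2\sigma N}{kK_1}\right).
\]
There are at most $(N+1)^k$ usable sets, so (iv) holds with high probability.

\medskip\noindent\textbf{Step 3. The surviving fractional matching.}
For a set $A$ with $|A|\le k$, let $I_A$ be the indicator of the event $A\cap(Y\cup Z)=\emptyset$.
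Let $\theta(A)\le k/w$ be the probability that a random edge meets $A$.
Then
\[
\mathbb EI_A=2^{-|A\setminus V|}(1-\theta(A))^R\ge2^{-k}(1-k\rho)\ge\lambda.
\]
For $e\in\Hc^0$, define $x'_e=x_eI_e/\mathbb EI_e$.
Thus $\mathbb Ex'_e=x_e$ and $x'_e\le x_e/\lambda$.
In particular, we always have $\|x'\|\le N/\lambda$, $x'(uv)\le K_1/(\lambda N)$ for all $u\ne v$, and $x'(v)\le1$ for every light vertex $v$.

For a heavy vertex $v$, we have
\[
x'(v)\le\ell_v\coloneqq\sum_{e\in\Hc^0:\,v\in e}\frac{x_eI_{e\setminus\{v\}}}{\mathbb EI_e}.
\]
Since $\theta(e)\le\theta(e\setminus\{v\})+1/w$, it follows that
\[
\mathbb E\ell_v\le\max_{e\ni v}\left(\frac{1-\theta(e\setminus\{v\})}{1-\theta(e)}\right)^R
\le\left(1+\frac1{w-k}\right)^R\le\exp(\rho)+\frac\eps2 .
\]
Changing one of the $R$ edges changes $\ell_v$ by at most $2kK_1/(\lambda N)$.
Changing whether a light vertex $u$ lies in $Y$ changes $\ell_v$ by at most $x(uv)/\lambda$, and $\sum_ux(uv)^2\le kK_1/N$.
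The sum of the squares of these bounds is $O_{k,K}(1/N)$.
By Lemma~\ref{lem:mcd}, with high probability $\ell_v\le\exp(\rho)+\eps$ for all $v\in V$.

Similarly, for $\tau\in\T_0$, the total $x'$-weight of the edges of type $\tau$ has expectation $w_\tau$.
Changing one of the $R$ edges changes it by at most $2k/\lambda$.
Changing whether $u$ lies in $Y$ changes it by at most $x(u)/\lambda$, and $\sum_ux(u)^2\le kN$.
The sum of squares is now $O_k(N)$.
Hence, with high probability, this weight is at least $w_\tau-\eps N$ for every $\tau\in\T_0$.

\medskip\noindent\textbf{Step 4. Applying the nibble.}
Fix an outcome for which all the conclusions of Steps 1--3 hold.
Divide $x'$ by $\exp(\rho)+\eps$, and delete the edges that meet $V(\M_1)$.
The result is a fractional matching supported on edges of $\Hc^0$ that avoid $Y\cup Z\cup V(\M_1)$.
Its weight on each common type $\tau$ is at least
\[
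(1-\rho-\eps)(w_\tau-\eps N)-k|\M_1|\ge(1-\rho)w_\tau-\gamma^2N\ge\mu N/2 .
\]
Apply Lemma~\ref{lem:nibble} to its support, with $\xi=\lambda\gamma^2/2$.
We obtain a matching $\M'$ with at least $(1-\rho)w_\tau-2\gamma^2N$ edges of each common type $\tau$.

The union $\M_0\cup\M'$ is a matching that avoids $V(\M_1)$.
By Step 1, the number of its edges of type $\tau$ is at least
\[
\bigl(\rho w_\tau-\eps N-4k\gamma^{3/2}N\bigr)+\bigl((1-\rho)w_\tau-2\gamma^2N\bigr)
\ge w_\tau-\gamma^{4/3}N/q .
\]
Whenever this number exceeds $\lfloor w_\tau\rfloor$, delete edges of type $\tau$ from $\M'$ until equality holds.
This is possible because $|\M_0|\le4k\gamma N<\lfloor w_\tau\rfloor$.
Let $\M_2$ be the resulting matching.
It contains $\M_0$, so (i) and (ii) hold.
Since $\M'$ avoids $Y$, we have $|Y\cap V(\M_2)|\le kR\le4k^2\gamma N$, which is (iii).
Property (iv) was established in Step 2.
This proves Claim~\ref{cl:almost}, and hence Theorem~\ref{thm:rounding}.\hfill$\square$

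\section*{Declaration on the use of AI}
This manuscript, including its proofs, was produced by an AI system and has not been refereed.

\end{document}
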